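# Sharp Transient Times for the Decentralized Stochastic Gradient Method under Data Homogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many iterations the decentralized stochastic gradient (DSGD) algorithm needs before its averaged iterate matches centralized SGD, for objectives with Lipschitz and similar Hessians. For $n$ agents, spectral gap $\rho$ and homogeneous data, Li and Wai reported transient times of $O(\sqrt n/\rho)$ for strongly convex objectives and $O(n^{5/3}/\rho^{8/3})$ for non-convex ones. In the strongly convex case we find the exact order for every lazy mixing matrix. It lies between $n^{1/3}$ and $n$ however small $\rho$ is, and it is $O(\sqrt n)$ when the edge weights are bounded below. In the non-convex case we prove a bound of $\tilde O(n^{5/3}\kappa^{4/3}+n/\rho^2)$, where $\kappa\le1/\rho$ is an average over the spectrum. This is tight up to a logarithmic factor on translation invariant networks. Both results extend to heterogeneous data and need only two moments of the noise. The proofs insert the noise into the deterministic algorithm one sample at a time.

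## I. Introduction

We study $n\ge2$ agents at the nodes of a connected undirected graph with self loops. They cooperate to solve

$$\min_{\theta\in\mathbb R^d} f(\theta):=\frac1n\sum_{i=1}^n f_i(\theta),\qquad f_i(\theta)=\mathbb E_{Z_i\sim\mathsf B_i}[\ell_i(\theta;Z_i)],\tag{1}$$

where only agent $i$ can sample from $\mathsf B_i$, and $f^\star:=\inf f>-\infty$.

The basic method for (1) is DSGD [2], [3]. It eventually converges at the rate of centralized SGD (CSGD) with batch size $n$. The number of iterations before this happens is the *transient time*. For heterogeneous data the standard bounds are $O(n/\rho^2)$ in the strongly convex case and $O(n^3/\rho^4)$ in the non-convex case [3]–[5].

Two lines of work improve these bounds when the agents hold similar data. Li and Wai [1] expand the local gradients around the network average. They show that with equal Hessians, disagreement affects the average only at second order. Vogels et al. [6] and Takezawa et al. [7] replace the spectral gap by finer graph quantities. In particular, [7] bounds the noise-driven disagreement through the spectral average $\kappa$ defined in (5). Table I compares the results.

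| Reference | Lipschitz Hessian | Noise moments | Strongly convex | Non-convex |
|---|---|---|---|---|
| [5] | no | 2 | $\tilde O(n/\rho)$ | $O(n^3/\rho^2)$ |
| [7] | no | 2 | $\tilde O(n\kappa)$ | $O(n^3\kappa^2)$ |
| [1] | yes | 4 | $O(\sqrt n/\rho+n^{1/3}/\rho^{4/3})^\dagger$ | $O(n^{5/3}/\rho^{8/3})$ |
| **This work** | yes | 2 | $\Theta(t_W)$, with $t_W=O(\min\{n,n^{1/3}\kappa^{2/3}\})$ | $\tilde O(n^{5/3}\kappa^{4/3}+n/\rho^2)$ |

*Table I. Transient times for homogeneous data and symmetric lazy weights. References [5], [7] mix after the gradient step. †The second term comes from the $t^{-4}$ term of [1, Corollary 4], although the transient time displayed there omits it.*

Our contributions are as follows.

- For non-convex objectives, Theorem 1 improves [1, Theorem 1]. It drops the fourth moment assumption, allows larger steps, and removes the term that couples the noise with Hessian heterogeneity.
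- For strongly convex objectives, Theorem 2 allows step sizes that do not depend on $n$ or $\rho$. On the ring with homogeneous data, the transient time is $\Theta(\sqrt n)$. The best earlier bound in Table I is $\tilde O(n^2)$.
- Theorem 3 gives lower bounds for DSGD. They match up to constants in the strongly convex case and up to a logarithmic factor in the non-convex case.

Several ingredients come from earlier work. Lemma 1 is from [1], and Lemma 3 is a pathwise form of the consensus bound in [7]. Combining only these two would retain the fourth moments, the coupling term and the restriction to steps of order $\rho$. The new ingredient is Lemma 2, which applies Lindeberg's replacement method [14] across agents and iterations. It can be viewed as a network version of the iterate bias bound of Glasgow et al. [9].

Versini et al. [8] also compare DSGD with its deterministic version. They obtain first order expansions of the bias and variance, using fourth moments and steps limited by the gap. Hessian similarity is studied for local SGD in [10], [11], and linear speedup without communication in [12]. Our lower bounds build on two known mechanisms: bias from asymmetric curvature [9], [13], and heterogeneity along a slowly mixing direction [4], [5].

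**Paper Organization:** §II gives the assumptions and §III the results. §IV proves the theorems from lemmas that are established in the appendices. §V applies them to common networks.

**Notations:** $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_F$ is the Frobenius norm, and $\|\xi\|_{L^p}=(\mathbb E\|\xi\|^p)^{1/p}$. We write $e_j$ for the unit vectors of $\mathbb R^n$ and $J=\mathbf 1\mathbf 1^\top/n$. For $X\in\mathbb R^{n\times d}$ with rows $x_i$, put

$$\bar x=\tfrac1n\textstyle\sum_ix_i,\qquad X_o=(I-J)X,\qquad |X|=\|X\|_F/\sqrt n .$$

## II. Problem Statement and Assumptions

**A1.** Each $f_i$ is twice differentiable, $\|\nabla^2f_i\|\le L$ everywhere, and $\nabla^2f_i$ is $L_H$-Lipschitz.

**A2.** For all $i$ and $\theta$, $\|\nabla f_i(\theta)-\nabla f(\theta)\|\le\varsigma$ and $\|\nabla^2f_i(\theta)-\nabla^2f(\theta)\|\le\varsigma_H$.

We may take $\varsigma_H\le2L$. We may also take $\varsigma_H^2\le4L_H\varsigma$, since a central difference of $\nabla f_i-\nabla f$ with step $s$ bounds its derivative by $\varsigma/s+L_Hs$. *Homogeneous data* means $\varsigma=\varsigma_H=0$.

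**A3.** The mixing matrix $W$ is nonnegative and doubly stochastic, and $\rho:=1-\|W-J\|>0$.

We call $W$ *lazy* if $W_{ii}\ge1/2$ for all $i$.

> **DSGD Algorithm.** From deterministic points $\theta_i^0$, iterate for $t\ge1$:
> $$\theta_i^{t}=\sum_{j=1}^nW_{ij}\theta_j^{t-1}-\gamma_t\nabla\ell_i(\theta_i^{t-1};Z_i^t).\tag{2}$$

The matrix with rows $\theta_i^t$ is $\Theta^t$, and $\bar\theta^t$ is the averaged iterate.

**A4.** The samples $Z_i^t\sim\mathsf B_i$ are independent across $i$ and $t$. For all $\theta$, $\mathbb E\nabla\ell_i(\theta;Z_i)=\nabla f_i(\theta)$ and $\mathbb E\|\nabla\ell_i(\theta;Z_i)-\nabla f_i(\theta)\|^2\le\sigma^2$.

The strongly convex results use one more assumption.

**A5.** Each $f_i$ is $\mu$-strongly convex, and $W_{ii}\ge w>0$ for all $i$.

We then write $\theta^\star$ for the minimizer of $f$. In [1], only $f$ is assumed strongly convex. If its modulus is $2\mu$ and $\varsigma_H\le\mu$, then each $f_i$ is $\mu$-strongly convex. So A5 covers the regime of similar Hessians, which is where [1] improves on the standard bound.

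### A. Linear Speedup and Transient Time of DSGD

Let $\mathsf D\ge f(\bar\theta^0)-f^\star$ and $R_o\ge|\Theta_o^0|$. Under A5, let $R\ge\max_i\|\theta_i^0-\theta^\star\|$. Let $\mathsf T$ be uniform on $\{0,\dots,T-1\}$ and independent of the samples.

Suppose the noise has fourth moment at most $\bar\sigma^4$ and $R_o=0$. For a constant step $\gamma\le\rho/(10Ln^{1/4})$, [1, Theorem 1] bounds $\mathbb E\|\nabla f(\bar\theta^{\mathsf T})\|^2$ by a constant times

$$\frac{\mathsf D}{\gamma T}+\frac{\gamma L\sigma^2}{n}+\frac{\gamma^2\varsigma_H^2(\sigma^2+\varsigma^2)}{\rho^2}+\frac{\gamma^4L_H^2(\bar\sigma^4+\varsigma^4)}{\rho^4}.\tag{3}$$

We use the CSGD benchmarks of [1]. We require them to hold for every problem in the class and at all later times.

**Definition 1.** Fix $W$ and use $\gamma=\sqrt{2\mathsf Dn/(L\sigma^2T)}$. Let $\mathcal E_{\sf ncvx}(T)$ be the supremum of $\mathbb E\|\nabla f(\bar\theta^{\mathsf T})\|^2$ over all problems and initial points satisfying A1–A4 with the given constants and bounds $\mathsf D,R_o$. Then $T_{\sf ncvx}$ is the least integer $T_0\ge1$ such that $\mathcal E_{\sf ncvx}(T)\le3\sqrt{8\mathsf DL\sigma^2/(nT)}$ for all $T\ge T_0$.

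**Definition 2.** Fix $W$ and use

$$\gamma_t=\frac{a_0}{a_1+t},\qquad a_0\ge\frac4\mu,\qquad a_1\ge\frac{2La_0}{w}.\tag{4}$$

Let $\mathcal E_{\sf cvx}(t)$ be the supremum of $\mathbb E\|\bar\theta^t-\theta^\star\|^2$ under A1–A5 with the given constants and bound $R$. Then $T_{\sf cvx}$ is the least integer $T_0\ge1$ such that $\mathcal E_{\sf cvx}(t)\le3\sigma^2\gamma_t/(n\mu)$ for all $t\ge T_0$.

The symbols $O,\Omega,\Theta$ hide dependence on $L,L_H,\mu,\sigma,w,\mathsf D,R,R_o,a_0,a_1$ only. A tilde also hides logarithms.

**Remark 1.** As in [1], [5], [7], these definitions concern the averaged iterate. Delivering it to the agents takes a final consensus phase, which uses no samples but whose length depends on the graph.

## III. Main Results

We begin with an informal example. Let $d=1$ and $f_i'(\theta)=2\theta+\theta^2/4$ in the region visited by the iterates. Then

$$\mathbb E\bar\theta^t=(1-2\gamma_t)\,\mathbb E\bar\theta^{t-1}-\tfrac{\gamma_t}{4}\,\mathbb E|\Theta^{t-1}|^2 .$$

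Noise that enters at agent $j$ is spread roughly as $W^ke_j$ after $k$ steps. Its direct effect on the average depends on the total mass of this vector, which is one on every graph. Its effect on the last term depends on $\|W^ke_j\|^2$. This suggests the quantities

$$K_t=\frac1n\sum_{k=0}^{t-1}\|W^k\|_F^2,\qquad\kappa=\frac1n\sum_{k=0}^\infty\|W^k-J\|_F^2,\qquad\tau_t=\min\{t,1/\rho\}.\tag{5}$$

Here $K_t$ is the expected number of meetings before time $t$ of two independent random walks started at the same uniformly chosen agent. The ratio $t/K_t$ is a finite horizon analogue of the effective number of neighbors in [6].

The sequence $\|W^k\|_F^2=1+\|W^k-J\|_F^2$ is non-increasing. Hence $K_t/t$ is non-increasing, and

$$1\le K_t\le\min\{t,\kappa+t/n\},\qquad 1/2\le\kappa\le1/\rho.\tag{6}$$

For symmetric $W$ with eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$, we have $\kappa=\frac1n\sum_{i\ge2}(1-\lambda_i^2)^{-1}\ge1/(2n\rho)$. This is the quantity of [7] plus $(n-1)/n$.

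### A. Smooth (possibly non-convex) case

Put $m=\lceil\rho^{-1}\log(e+n\rho\kappa)\rceil$. By (6), $m=O(\rho^{-1}\log n)$.

**Theorem 1.** *Assume A1–A4 and let $\gamma_t\equiv\gamma\le1/(2Lm)$. There is an absolute constant $C$ such that, for every $T\ge1$,*

$$\begin{aligned}\mathbb E\|\nabla f(\bar\theta^{\mathsf T})\|^2\le{}&\frac{2\mathsf D}{\gamma T}+\frac{\gamma L\sigma^2}{n}+C\bigg[\frac{\gamma^2L^2\sigma^2m}{n}+\frac{\gamma^2\varsigma_H^2\varsigma^2}{\rho^2}\\&+\gamma^4L_H^2\Big(\sigma^2\kappa+\frac{\varsigma^2}{\rho^2}\Big)^2+\frac{\varsigma_H^2R_o^2+L_H^2R_o^4}{\rho T}\bigg].\end{aligned}\tag{7}$$

The first term in brackets is at most $\gamma L\sigma^2/(2n)$. Compared with (3), the term $\gamma^2\varsigma_H^2\sigma^2/\rho^2$ has disappeared, and $\bar\sigma^4/\rho^4$ has become $\sigma^4\kappa^2\le\sigma^4/\rho^2$. The factor $n^{1/4}$ in the step size condition has become at most a logarithm.

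> **Corollary 1.** *Under A1–A4,*
> $$T_{\sf ncvx}=O\Big(nm^2+n^{5/3}\Big(\kappa+\frac{\varsigma^2}{\rho^2}\Big)^{4/3}+\frac{n^3\varsigma_H^4\varsigma^4}{\rho^4}\Big).\tag{8}$$

Indeed, with the step of Definition 1, the first two terms of (7) add up to $\sqrt{8\mathsf DL\sigma^2/(nT)}$. Once $T$ exceeds a large multiple of (8), the step size condition holds and the remaining terms are smaller than this quantity.

### B. Strongly convex case

**Theorem 2.** *Assume A1–A5 and use the steps (4). For every $t\ge1$,*

$$\|\bar\theta^t-\theta^\star\|_{L^2}\le R\Big(\frac{a_1}{a_1+t}\Big)^4+\sigma\sqrt{\frac{2\gamma_t}{n\mu}}+\frac{8\varsigma_H\varsigma\tau_t}{\mu}\gamma_t+\frac{32L_H}{\mu}\big(\sigma^2K_t+\varsigma^2\tau_t^2\big)\gamma_t^2.\tag{9}$$

By comparison, [1, Theorem 2] requires $\gamma_t=O(\rho/n^{1/4})$ and is stated on an event of high probability. Define

$$t_W=\min\{t\ge1:\ t^3\ge nK_t^2\}.$$

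By (6), $n^{1/3}\le t_W\le n$ and $t_W=O(n^{1/3}\kappa^{2/3})$.

> **Corollary 2.** *Under A1–A5,*
> $$T_{\sf cvx}=O\Big(t_W+n^{1/3}\Big(\frac\varsigma\rho\Big)^{4/3}+\frac{n\varsigma_H^2\varsigma^2}{\rho^2}\Big).\tag{10}$$

To see this, compare each term of (9) with the second one. Use $\tau_t\le1/\rho$, and note that $t^3/K_t^2\ge nt/t_W$ for $t\ge t_W$ because $K_t/t$ is non-increasing.

**Remark 2.** The growing noise allowed in [1, Theorem 2] can also be handled. Replace the variance bound in A4 by

$$\mathbb E\|\nabla\ell_i(\theta;Z_i)-\nabla f_i(\theta)\|^4\le\bar\sigma^4(1+\|\theta-\theta^\star\|^4),$$

and suppose $\gamma_1\le\mu/(16\bar\sigma^2)$. Then (9) holds with $\sigma^2=\sqrt2\,\bar\sigma^2\bar R^2$, where $\bar R=\max\{1,R,2\varsigma/\mu\}$. The proof is in Appendix C.

### C. Lower bounds

Some of the lower bounds need a slowest mode that is spread evenly over the agents.

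**A6.** $W$ is symmetric, $\rho\le1/2$, and $W\omega=(1-\rho)\omega$ for some $\omega\in\mathbb C^n$ whose entries all have modulus one.

The eigenvector condition holds for every symmetric lazy $W$ that is translation invariant on a finite abelian group, with $\omega$ a character. Examples are rings, tori, hypercubes and $(1-\rho)I+\rho J$.

**Theorem 3.** *Let $W$ be lazy and satisfy A3. Take $L=3$, $w=1/2$, $\mu=L_H=\sigma=\mathsf D=R=R_o=1$, and $\varsigma_H^2\le\varsigma\le1$.*

*(a) If $\varsigma=0$ or A6 holds, then for all $t\ge a_1$,*

$$\mathcal E_{\sf cvx}(t)=\Theta\Big(\frac1{nt}+\frac{\varsigma_H^2\varsigma^2\tau_t^2}{t^2}+\frac{(K_t+\varsigma^2\tau_t^2)^2}{t^4}\Big).\tag{11}$$

*In particular, homogeneous data give $T_{\sf cvx}=\Theta(t_W)$ for every lazy $W$.*

*(b) If A6 holds, then*

$$T_{\sf ncvx}=\Omega\Big(\frac n{\rho^2}+n^{5/3}\Big(\kappa+\frac{\varsigma^2}{\rho^2}\Big)^{4/3}+\frac{n^3\varsigma_H^4\varsigma^4}{\rho^4}\Big).\tag{12}$$

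The only gap between (8) and (12) is a factor $\log^2(e+n\rho\kappa)$ in the first term. Our example for that term starts the agents at different points, as Theorem 1 and [1] allow. All other examples use a common initial point.

## IV. Proof of Main Results

Define the noise, the noise-free update and the gradient bias by

$$\xi_i^t=\nabla\ell_i(\theta_i^{t-1};Z_i^t)-\nabla f_i(\theta_i^{t-1}),\qquad\Phi_t(X)_i=\sum_jW_{ij}x_j-\gamma_t\nabla f_i(x_i),$$

$$B(X)=\frac1n\sum_i\nabla f_i(x_i)-\nabla f(\bar x).$$

Then $\Theta^t=\Phi_t(\Theta^{t-1})-\gamma_t\xi^t$, and

$$\bar\theta^t=\bar\theta^{t-1}-\gamma_t\big(\nabla f(\bar\theta^{t-1})+B(\Theta^{t-1})+\bar\xi^t\big).\tag{13}$$

**Lemma 1** ([1]). *Under A1 and A2, $\|B(X)\|\le\min\{L|X_o|,\ \varsigma_H|X_o|+\frac{L_H}2|X_o|^2\}$.*

The first bound is Lipschitz continuity. For the second, expand each $\nabla f_i$ at $\bar x$ and subtract $\frac1n\sum_i\nabla^2f(\bar x)(x_i-\bar x)=0$.

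For $b,z\ge0$, treating the cases $z\le b$ and $z>b$ separately gives

$$|X_o|\le b+z\quad\Longrightarrow\quad\|B(X)\|\le2\varsigma_Hb+2L_Hb^2+2Lz.\tag{14}$$

Applied directly to $\Theta^t$, Lemma 1 misses the cancellation between the noises of different agents. The next lemma captures it. We use it in two settings:

- the *smooth setting*, with $\alpha_q=\gamma_qL$;
- the *convex setting*, where A5 holds and $\gamma_qL\le w$ for all $q$, with $\alpha_q=-\gamma_q\mu$.

In both, put

$$A_q=W+\alpha_qI,\qquad A_{s,r}=A_r\cdots A_{s+1},\qquad p_{s,r}=\prod_{q=s+1}^r(1+\alpha_q),$$

with $A_{s,s}=I$ and $p_{s,s}=1$. The matrix $A_{s,r}$ is nonnegative. Its row and column sums equal $p_{s,r}$, and hence so does its spectral norm.

**Lemma 2.** *Assume A1, A3, A4 and either setting. Fix $0\le u\le t$, and let $Y^u=\Theta^u$ and $Y^r=\Phi_r(Y^{r-1})$ for $r>u$. Let $G(X)=\frac1n\sum_ig_i(x_i)$, where each $g_i:\mathbb R^d\to\mathbb R^d$ is $M_1$-Lipschitz and has an $M_2$-Lipschitz Jacobian. Then*

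$$\|G(\Theta^t)-G(Y^t)\|_{L^2}\le M_1\sigma\Big(\frac1n\sum_{s=u+1}^t\gamma_s^2p_{s,t}^2\Big)^{1/2}+\frac{M_2}2V_t+\frac{M_1L_H}2\sum_{r=u+1}^{t-1}\gamma_{r+1}p_{r+1,t}V_r,$$

*where $V_r=\frac{\sigma^2}n\sum_{s=u+1}^r\gamma_s^2\|A_{s,r}\|_F^2$.*

The proof is in Appendix A. The first term has the factor $n^{-1/2}$ on every graph, and the graph enters only through $V_r$.

### A. Proof of Theorem 1

Let $\beta=1-\rho/2$ and $b_t=\beta^tR_o+2\gamma\varsigma/\rho$. The following two lemmas are proved in Appendix B.

**Lemma 3.** *Under the assumptions of Theorem 1, $|\Phi_t(X)_o|\le\beta|X_o|+\gamma\varsigma$ for all $X$. Moreover, $|\Theta_o^t|\le b_t+N_t$ for random variables $N_t\ge0$ with $N_0=0$ and $\|N_t\|_{L^2}\le2\gamma\sigma\sqrt\kappa$.*

**Lemma 4.** *Under the same assumptions, for all $t\ge0$,*

$$\|B(\Theta^t)\|_{L^2}\le2\varsigma_Hb_t+2L_Hb_t^2+8\gamma L\sigma\sqrt{m/n}+8L_H\gamma^2\sigma^2\kappa.$$

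Apply $L$-smoothness of $f$ to (13). The noise $\bar\xi^{t+1}$ is conditionally centered with variance at most $\sigma^2/n$. Using $\gamma L\le1$ and $2\langle x,y\rangle=\|x\|^2+\|y\|^2-\|x-y\|^2$, we get

$$\mathbb Ef(\bar\theta^{t+1})\le\mathbb Ef(\bar\theta^t)-\frac\gamma2\mathbb E\|\nabla f(\bar\theta^t)\|^2+\frac\gamma2\mathbb E\|B(\Theta^t)\|^2+\frac{\gamma^2L\sigma^2}{2n}.$$

Sum over $t<T$ and divide by $\gamma T/2$. Inserting Lemma 4 and $\sum_t\beta^{4t}\le\sum_t\beta^{2t}\le2/\rho$ gives (7). ∎

### B. Proof of Theorem 2

We work in the convex setting with $u=0$, so $Y^t$ is the noise-free trajectory from $\Theta^0$. The following two lemmas are proved in Appendix C.

**Lemma 5.** *Under the assumptions of Theorem 2,*

$$\|\bar\theta^t-\bar y^t\|_{L^2}\le\sigma\sqrt{2\gamma_t/(n\mu)}+32L_H\sigma^2K_t\gamma_t^2/\mu .$$

**Lemma 6.** *Under the same assumptions,*

$$\|\bar y^t-\theta^\star\|\le Rp_{0,t}+8\varsigma_H\varsigma\tau_t\gamma_t/\mu+16L_H\varsigma^2\tau_t^2\gamma_t^2/\mu .$$

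Since $1-\mu\gamma_s\le1-\frac4{a_1+s}\le(1-\frac1{a_1+s})^4$, we have $p_{0,t}\le(a_1/(a_1+t))^4$. Adding the two bounds proves (9). ∎

### C. Proof of Theorem 3

The following examples are constructed in Appendix D. They have the constants of Theorem 3, and $c>0$ denotes an absolute constant.

**Lemma 7.** *Suppose $\varsigma=0$ or A6 holds. There is a set of at most two problems satisfying A1–A5, with $\theta_i^0=\theta^\star=0$, that has the following property. Let the steps be non-increasing with $\gamma_1\le1/12$, and put $k=\lfloor1/(12\gamma_t)\rfloor$. If $t\ge2k$ and $\gamma_{t-2k+1}\le2\gamma_t$, then the sum of $\mathbb E\|\bar\theta^t\|^2$ over these problems is at least*

$$c\big(\gamma_t/n+\gamma_t^2\varsigma_H^2\varsigma^2\tau_k^2+\gamma_t^4(K_k+\varsigma^2\tau_k^2)^2\big).$$

**Lemma 8.** *Under A6, $\mathcal E_{\sf ncvx}(T)\ge c/(\rho T)$ for all $T\ge1/\rho$.*

*Part (a).* The upper bound is (9). For the lower bound, (4) gives $\gamma_1\le1/12$. For $t\ge a_1$ we have $t/(24a_0)\le k\le t/24$, so Lemma 7 applies. Since $K_k\ge(k/t)K_t$ and $\tau_k\ge(k/t)\tau_t$, we obtain (11).

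Now let $\varsigma=0$ and $t=\max\{T_{\sf cvx},\lceil a_1\rceil\}$. By (11), $nK_t^2\le C't^3$ for an integer $C'=O(1)$. Then $nK_{C't}^2\le nC'^2K_t^2\le(C't)^3$, so $t_W\le C't$. Together with (10), this gives $T_{\sf cvx}=\Theta(t_W)$.

*Part (b).* Lemma 8 at $T=\max\{T_{\sf ncvx},\lceil1/\rho\rceil\}$ gives $T=\Omega(n/\rho^2)$. If $T=\lceil1/\rho\rceil$, this forces $n/\rho=O(1)$ and hence $n/\rho^2=O(1)$. In either case $T_{\sf ncvx}=\Omega(n/\rho^2)$.

Next take $T=\max\{T_{\sf ncvx},\lceil96n/\rho^2\rceil\}$, which is $O(T_{\sf ncvx})$. Then $\gamma=\sqrt{2n/(3T)}\le\rho/12$ and $1/(2\rho)\le k\le T/4$. Since $\|W^{l+k}-J\|_F\le(1-\rho)^k\|W^l-J\|_F$, we have $\kappa\le K_k+\kappa/e$, so $K_k\ge\kappa/2$.

Lemma 7 applies to at least half of the indices $t<T$. Its problems satisfy $\|\nabla f(\theta)\|\ge\|\theta\|$. Since $T\ge T_{\sf ncvx}$, it follows that

$$\gamma^2\varsigma_H^2\varsigma^2/\rho^2+\gamma^4(\kappa+\varsigma^2/\rho^2)^2=O(\gamma/n).$$

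Solving for $T=2n/(3\gamma^2)$ gives the other two terms of (12). ∎

## V. Application: Common Network Topologies

A standard Nash inequality argument (cf. [15]) bounds $t_W$ without reference to $\rho$.

**Corollary 3.** *Assume A1–A5 with homogeneous data. If $W_{ij}\ge\nu>0$ on every edge and self loop, then $T_{\sf cvx}=O(\sqrt n/\nu)$. On the ring with weights $(\frac14,\frac12,\frac14)$ and the constants of Theorem 3, $T_{\sf cvx}=\Theta(\sqrt n)$.*

*Proof.* Let $x=W^ke_j$ and $q_k=\|x\|^2$. Then

$$q_k-q_{k+1}=\sum_{a<b}(W^\top W)_{ab}(x_a-x_b)^2,$$

and $(W^\top W)_{ab}\ge\nu^2$ on edges. Sum $x_a^2-x_b^2$ along a simple path from a largest entry of $x$ to a smallest one. By Cauchy–Schwarz,

$$\max_ax_a^2-\min_ax_a^2\le\tfrac2\nu\sqrt{q_k(q_k-q_{k+1})}.$$

Since $x$ is a probability vector, $\max_ax_a\ge q_k$ and $\min_ax_a\le1/n$. While $q_k\ge2/n$, we therefore have $q_k-q_{k+1}\ge\nu^2q_k^3/8$, and so $q_{k+1}^{-2}\ge q_k^{-2}+\nu^2/4$. Hence $q_k\le\max\{2/n,(1+\nu^2k/4)^{-1/2}\}$. This gives $K_t=O(\sqrt t/\nu+t/n)$ and $t_W=O(\sqrt n/\nu)$.

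On the ring, Chebyshev's inequality places mass $3/4$ of $x$ on at most $4\sqrt k+1$ agents. Thus $K_t=\Omega(\sqrt t)$ and $t_W=\Omega(\sqrt n)$. Corollary 2 and Theorem 3 finish the proof. ∎

Table II evaluates our bounds using the standard spectra of several lazy mixing matrices.

| Network | $1/\rho$ | $\kappa$ | $T_{\sf cvx}$, earlier | $T_{\sf cvx}$, here | $T_{\sf ncvx}$, earlier | $T_{\sf ncvx}$, here |
|---|---|---|---|---|---|---|
| Ring | $n^2$ | $n$ | $\tilde O(n^2)$ | $\sqrt n$ | $n^5$ | $n^5$ |
| 2D torus | $n$ | $\log n$ | $\tilde O(n)$ | $n^{1/3}\log^{2/3}n$ | $n^3\log^2n$ | $n^3(\log\log n)^2$ |
| 3D torus | $n^{2/3}$ | $1$ | $\tilde O(n)$ | $n^{1/3}$ | $n^3$ | $n^{7/3}\log^2n$ |
| Hypercube | $\log n$ | $1$ | $\sqrt n\log n$ | $n^{1/3}$ | $n^{5/3}\log^{8/3}n$ | $n^{5/3}$ |
| $(1-\frac1n)I+\frac1nJ$ | $n$ | $n$ | $n^{5/3}$ | $n$ | $n^{13/3}$ | $n^3\log^2n$ |

*Table II. Orders of the upper bounds for homogeneous data. "Earlier" is the best of the first three rows of Table I.*

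## VI. Conclusion

For strongly convex objectives with Lipschitz Hessians and homogeneous data, the transient time of the averaged DSGD iterate is determined by how often two random walks on the network meet. The spectral gap enters through gradient heterogeneity and through non-convexity.

Two questions remain open in the non-convex case. One is whether the logarithm in (8) is needed. The other is whether the lower bound $n/\rho^2$ persists when all agents start at the same point.

## Appendix A. Unified Perturbation Bound

We prove Lemma 2. Let $H_i$ be any average of Hessians of $f_i$, and define the linear map $(\mathcal T\delta)_i=\sum_lW_{il}\delta_l-\gamma_qH_i\delta_i$. In both settings $\|W_{ii}I-\gamma_qH_i\|\le W_{ii}+\alpha_q$, so

$$\|(\mathcal T\delta)_i\|\le\sum_l[A_q]_{il}\|\delta_l\|.\tag{15}$$

The Jacobian of $\Phi_q$ is such a map. Also, $\Phi_q(X')-\Phi_q(X)=\mathcal T(X'-X)$ for such a map.

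*Step 1: one perturbation.* Let $\Gamma_s=G\circ\Phi_t\circ\cdots\circ\Phi_{s+1}$, with $\Gamma_t=G$. Let $X'$ be obtained from $X$ by adding $h$ to row $j$. Run the noise-free iteration from both matrices, starting at time $s$, and call the difference at time $r$ $\delta^r$. By (15),

$$\|\delta_i^r\|\le[A_{s,r}]_{ij}\|h\|,\qquad\text{and so}\qquad\|\Gamma_s(X')-\Gamma_s(X)\|\le\frac{M_1p_{s,t}}n\|h\|.\tag{16}$$

Let $\eta^r$ be the linearization of $\delta^r$ in $h$ along the trajectory from $X$, and put $\varepsilon^r=\delta^r-\eta^r$. Then $\varepsilon^s=0$. Taylor's formula and (15) give

$$\|\varepsilon_i^{r+1}\|\le\sum_l[A_{r+1}]_{il}\|\varepsilon_l^r\|+\frac{\gamma_{r+1}L_H}2\|\delta_i^r\|^2.$$

Sum over $i$, use (16), and unroll the recursion:

$$\sum_i\|\varepsilon_i^t\|\le\frac{L_H}2\|h\|^2\sum_{r=s}^{t-1}\gamma_{r+1}p_{r+1,t}\|A_{s,r}e_j\|^2.$$

Now expand each $g_i$ to first order. It follows that $\Gamma_s(X')-\Gamma_s(X)$ is a linear function of $h$, determined by $X$, plus a remainder of norm at most $c_{s,j}\|h\|^2$, where

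$$c_{s,j}=\frac1{2n}\Big(M_2\|A_{s,t}e_j\|^2+M_1L_H\sum_{r=s}^{t-1}\gamma_{r+1}p_{r+1,t}\|A_{s,r}e_j\|^2\Big).$$

*Step 2: replacement.* Let $X^{s,j}$ be $\Phi_s(\Theta^{s-1})$ with $\gamma_s\xi_i^s$ subtracted from row $i$ for each $i\le j$. Then $X^{s,n}=\Theta^s$ and $\Gamma_s(X^{s,0})=\Gamma_{s-1}(\Theta^{s-1})$. Therefore

$$G(\Theta^t)-G(Y^t)=\sum_{s=u+1}^t\sum_{j=1}^n\Delta_{s,j},\qquad\Delta_{s,j}=\Gamma_s(X^{s,j})-\Gamma_s(X^{s,j-1}).$$

Order the pairs $(s,j)$ lexicographically. Let $\mathbb E_{s,j}$ condition on all samples strictly before $(s,j)$. These samples determine $X^{s,j-1}$. By A4, $\mathbb E_{s,j}\xi_j^s=0$, and $v_{s,j}:=\mathbb E_{s,j}\|\xi_j^s\|^2$ satisfies

$$\|v_{s,j}\|_{L^2}\le\sigma^2.\tag{17}$$

The martingale differences $\Delta_{s,j}-\mathbb E_{s,j}\Delta_{s,j}$ are orthogonal. By (16) and (17), the second moment of their sum is at most

$$\sum_{s,j}\mathbb E\|\Delta_{s,j}\|^2\le\frac{M_1^2\sigma^2}n\sum_s\gamma_s^2p_{s,t}^2 .$$

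The linear part of $\Delta_{s,j}$ has conditional mean zero, so $\|\mathbb E_{s,j}\Delta_{s,j}\|\le c_{s,j}\gamma_s^2v_{s,j}$. The sum of the conditional means thus has $L^2$ norm at most $\sigma^2\sum_{s,j}\gamma_s^2c_{s,j}$. Summing over $j$ and exchanging the sums over $s$ and $r$ gives the last two terms of the lemma. ∎

## Appendix B. Missing Proofs for Smooth Case

### A. Proof of Lemma 3

Let $\nabla F(X)$ have rows $\nabla f_i(x_i)$. Comparing with the rows $\nabla f_i(\bar x)$ shows that $|\nabla F(X)_o|\le\varsigma+L|X_o|$. Since $\gamma L\le\rho/2$, the first claim follows from A3.

Define $U^0=0$ and $U^t=WU^{t-1}-\gamma\xi_o^t$. The noise vectors are orthogonal in $L^2$, so

$$\mathbb E|U^t|^2=\frac{\gamma^2}n\sum_{k<t}\sum_j\|(W^k-J)e_j\|^2\,\mathbb E\|\xi_j^{t-k}\|^2\le\gamma^2\sigma^2\kappa.$$

The difference $Q^t=\Theta_o^t-U^t$ satisfies $JQ^t=0$ and $Q^t=WQ^{t-1}-\gamma\nabla F(\Theta^{t-1})_o$. Hence

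$$|Q^t|\le\beta|Q^{t-1}|+\gamma\varsigma+\tfrac\rho2|U^{t-1}|.$$

The second claim follows with $N_t=|U^t|+\frac\rho2\sum_{s<t}\beta^{t-1-s}|U^s|$. ∎

### B. Proof of Lemma 4

If $\kappa\le m/n$, the result follows at once from Lemma 3 and (14). So assume $\kappa>m/n$. Then $K_m\le2\kappa$ by (6).

Let $u=\max\{0,t-m\}$, and let $Y$ be the noise-free trajectory from $\Theta^u$. Lemma 3, together with $b_r=\beta b_{r-1}+\gamma\varsigma$ and $N_0=0$, gives $|Y_o^t|\le b_t+\beta^mN_u$. By the choice of $m$,

$$\beta^{2m}\kappa\le e^{-\rho m}\kappa\le1/(n\rho)\le m/n.$$

Thus (14) yields

$$\|B(Y^t)\|_{L^2}\le2\varsigma_Hb_t+2L_Hb_t^2+4\gamma L\sigma\sqrt{m/n}.\tag{18}$$

We now use Lemma 2 in the smooth setting. Since $\gamma Lm\le1/2$, every $p_{s,r}$ with $u\le s\le r\le t$ is at most $\sqrt e$. For $k<m$, the binomial formula gives

$$\|(W+\gamma LI)^k\|_F\le\sum_{l\le k}\frac{2^{-l}}{l!}\|W^{k-l}\|_F .$$

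By Minkowski's inequality, $\sum_{k<m}\|(W+\gamma LI)^k\|_F^2\le e\,nK_m$. Hence $V_r\le2e\gamma^2\sigma^2\kappa$ for $u<r\le t$.

Apply Lemma 2 twice: with $g_i=\nabla f_i$ and $(M_1,M_2)=(L,L_H)$, and with $g_i$ the identity and $(M_1,M_2)=(1,0)$. Since $\nabla f$ is $L$-Lipschitz,

$$\|B(\Theta^t)-B(Y^t)\|_{L^2}\le2\sqrt e\,\gamma L\sigma\sqrt{m/n}+e(1+\sqrt e)L_H\gamma^2\sigma^2\kappa.$$

Adding (18) proves the lemma. ∎

## Appendix C. Missing Proofs for Strongly Convex Case

The steps (4) satisfy $2\gamma_tL\le w$ and $\gamma_{t-1}\le2\gamma_t$. We also use Lemma 9 from Appendix E.

### A. Proof of Lemma 5

For $1\le s\le r$, put $l=\lceil(s+r)/2\rceil$. Since $0\le A_q\le W$ entrywise,

$$\gamma_s\|A_{s,r}\|_F\le\gamma_s\|A_{s,l}\|\,\|A_{l,r}\|_F\le\gamma_sp_{s,l}\|W^{r-l}\|_F\le2\gamma_r\|W^{\lfloor(r-s)/2\rfloor}\|_F.$$

The last step uses $\gamma_sp_{s,l}\le\gamma_l\le2\gamma_r$. As $s$ varies, each exponent occurs at most twice, so $V_r\le8\sigma^2\gamma_r^2K_r$. For $r<t$ this is at most $32\sigma^2\gamma_{r+1}^2K_t$.

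Apply Lemma 2 with $g_i$ the identity. Use $p_{s,t}^2\le p_{s,t}$ and bound both sums by Lemma 9. ∎

### B. Proof of Lemma 6

Let $X^t$ be the noise-free trajectory with all agents started at $\theta^\star$. By (15), $\|\bar y^t-\bar x^t\|\le Rp_{0,t}$.

For any $X$, write $\Phi_t(X)-\Phi_t(JX)=(W-\gamma_t\mathcal H)X_o$. Here $\mathcal H$ acts on row $i$ by an averaged Hessian of $f_i$. Split

$$W-\gamma_t\mathcal H=\tfrac12W+\tfrac12(W-2\gamma_t\mathcal H).$$

Since $2\gamma_tL\le w$, (15) applies with step $2\gamma_t$. So $W-2\gamma_t\mathcal H$ has norm at most $1-2\mu\gamma_t$. Also $|WX_o|\le(1-\rho)|X_o|$ and $|\Phi_t(JX)_o|\le\gamma_t\varsigma$. Therefore

$$|X_o^t|\le(1-\tfrac\rho2-\mu\gamma_t)|X_o^{t-1}|+\gamma_t\varsigma\le(1-\tfrac\rho2)(1-\mu\gamma_t)|X_o^{t-1}|+\gamma_t\varsigma .$$

Unrolling with $X_o^0=0$ and $\gamma_sp_{s,t}\le\gamma_t$ gives $|X_o^t|\le2\varsigma\tau_t\gamma_t$.

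A gradient step on $f$ with step size $\gamma_s$ contracts by $1-\mu\gamma_s$. The noise-free form of (13) and Lemma 1 now give

$$\|\bar x^t-\theta^\star\|\le\sum_{s=1}^t\gamma_sp_{s,t}\big(4\varsigma_H\varsigma\tau_t\gamma_s+8L_H\varsigma^2\tau_t^2\gamma_s^2\big).$$

Lemma 9 completes the proof. ∎

### C. Proof of Remark 2

The variance bound enters Theorem 2 only through (17). It suffices to prove that $\mathbb E\|\theta_i^t-\theta^\star\|^4\le\bar R^4$ for all $i$ and $t$. Indeed, this gives $\mathbb Ev_{t+1,i}^2\le\mathbb E\|\xi_i^{t+1}\|^4\le2\bar\sigma^4\bar R^4$.

The claim holds at $t=0$. Assume it at $t-1$, and put $\gamma=\gamma_t$ and $x=\Phi_t(\Theta^{t-1})_i-\theta^\star$. By (15),

$$\|x\|\le\sum_j[A_t]_{ij}\|\theta_j^{t-1}-\theta^\star\|+\gamma\mu\cdot\frac\varsigma\mu .$$

The weights sum to one, so Jensen's inequality gives $\mathbb E\|x\|^4\le(1-\frac{15}{16}\gamma\mu)\bar R^4$. Now use

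$$\|x+z\|^4\le\|x\|^4+4\|x\|^2\langle x,z\rangle+8\|x\|^2\|z\|^2+3\|z\|^4$$

with $z=-\gamma\xi_i^t$. The linear term has mean zero. By Cauchy–Schwarz and $\gamma^2\bar\sigma^2\le\gamma\mu/16$,

$$\mathbb E\|\theta_i^t-\theta^\star\|^4\le\bar R^4\big(1-\tfrac{15}{16}\gamma\mu+8\sqrt2\,\gamma^2\bar\sigma^2+6\gamma^4\bar\sigma^4\big)\le\bar R^4.\qquad∎$$

## Appendix D. Missing Proofs for Lower Bounds

We identify $\mathbb R^2$ with $\mathbb C$ and write $\theta^*$ for the complex conjugate. Fix a smooth $\chi:\mathbb C\to[0,1]$ that equals one for $\|\theta\|\le1$ and zero for $\|\theta\|\ge2$. Let $\epsilon>0$ be a sufficiently small absolute constant. Under A6, $\sum_i\omega_i=0$ because $\rho>0$.

### A. Proof of Lemma 7

Write $\gamma=\gamma_t$, so that $1/24\le k\gamma\le1/12$. The steps $\gamma_q$ with $t-2k<q\le t$ lie in $[\gamma,2\gamma]$ and sum to at most $1/3$. Since $1-x\ge4^{-x}$ on $[0,1/2]$,

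$$\prod_{q=t-2k+1}^t(1-6\gamma_q)\ge\frac1{16}.\tag{19}$$

We will use the following consequence twice. Suppose $\rho\le1/2$, $S_0=0$, and

$$S_r\ge(1-\rho-2\gamma_r)S_{r-1}+\gamma_r\varsigma/2\qquad(r\ge1).\tag{20}$$

Then $S_r\ge0$ for all $r$. Since $1-\rho-2\gamma_r\ge(1-\rho)(1-6\gamma_r)$, we get

$$S_r\ge\frac{\gamma\varsigma}{32}\sum_{l<k}(1-\rho)^l\ge\frac{\gamma\varsigma\tau_k}{64}\qquad(t-k\le r\le t).\tag{21}$$

*Problem I.* Let $d=1$. If $\varsigma=0$, put $v=0$. Otherwise let $v$ be the real or imaginary part of $\omega$, chosen so that $|v|^2\ge1/2$. Define

$$f_i'(\theta)=2\theta+\psi(\theta)-\varsigma v_i,\qquad\psi(\theta)=\begin{cases}\theta^2/4,&|\theta|\le2,\\|\theta|-1,&|\theta|>2.\end{cases}$$

Let the $\xi_i^s$ be independent uniform signs. Then $f_i''\in[1,3]$, all Hessians coincide, and A1–A5 hold with $\theta^\star=0$.

By (15), $\max_i|\theta_i^r|\le(1-\gamma_r)\max_i|\theta_i^{r-1}|+2\gamma_r$. So the iterates stay in $[-2,2]$, and $P_r=-\mathbb E\bar\theta^r$ satisfies

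$$P_r=(1-2\gamma_r)P_{r-1}+\frac{\gamma_r}4\mathbb E|\Theta^{r-1}|^2.\tag{22}$$

Thus $P_r\ge0$, and (19) gives

$$P_t\ge\frac{k\gamma}{64}\min_{t-k\le r<t}\mathbb E|\Theta^r|^2.\tag{23}$$

Change one sign $\xi_j^s$ from $+1$ to $-1$. This adds $2\gamma_se_j$ to $\Theta^s$. At each later step $q$, the difference is multiplied by a matrix that is entrywise at least $W-3\gamma_qI$. By laziness, $W-3\gamma_qI\ge(1-6\gamma_q)W$ entrywise. Hence, for $t-2k<s\le r\le t$,

$$-\mathbb E[\theta_i^r\xi_j^s]\ge\frac\gamma{16}[W^{r-s}]_{ij}.$$

The signs are orthonormal in $L^2$, so Bessel's inequality gives

$$\mathbb E(\bar\theta^t)^2\ge\frac{k\gamma^2}{256n},\qquad\mathbb E|\Theta^r|^2\ge\frac{\gamma^2K_k}{256}\quad(t-k\le r\le t).\tag{24}$$

If $\varsigma>0$, let $Q_r=\frac1n\sum_iv_i\mathbb E\theta_i^r$. By A6,

$$Q_r=(1-\rho-2\gamma_r)Q_{r-1}-\frac{\gamma_r}{4n}\sum_iv_i\mathbb E(\theta_i^{r-1})^2+\gamma_r\varsigma|v|^2.$$

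Add (22), and use $v_i\le1$ and $P_{r-1}\ge0$. This shows that $S_r=P_r+Q_r$ satisfies (20). By Cauchy–Schwarz, $S_r^2\le|v-\mathbf 1|^2\,\mathbb E|\Theta^r|^2\le2\,\mathbb E|\Theta^r|^2$.

Combining this with (21), (23) and (24) gives $P_t\ge c\gamma^2(K_k+\varsigma^2\tau_k^2)$. Since $\mathbb E(\bar\theta^t)^2\ge P_t^2$, we obtain the third term of the lemma. The first term comes from (24).

*Problem II.* This problem is needed only if $\varsigma_H>0$. Let $d=2$, use exact gradients, and put $\lambda=\varsigma/\varsigma_H\ge\varsigma$. Define

$$f_i(\theta)=\|\theta\|^2-\frac\varsigma2\operatorname{Re}(\omega_i^*\theta)-\frac{\epsilon\varsigma_H}2\operatorname{Re}(\omega_i^*\theta^2)\,\chi(\theta/\lambda).$$

Then $f(\theta)=\|\theta\|^2$. By scaling, the first three derivatives of the last term are bounded by absolute multiples of $\epsilon\varsigma$, $\epsilon\varsigma_H$ and $\epsilon\varsigma_H^2/\varsigma\le\epsilon$. So A1–A5 hold for small $\epsilon$.

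By (15), the iterates stay in the disc $\|\theta\|\le\varsigma$. In this disc,

$$\nabla f_i(\theta)=2\theta-\tfrac\varsigma2\omega_i-\epsilon\varsigma_H\omega_i\theta^* .$$

By induction, $\theta_i^r=P_r+S_r\omega_i$ for real $P_r,S_r\ge0$ with $P_0=S_0=0$ and

$$\begin{aligned}P_r&=(1-2\gamma_r)P_{r-1}+\epsilon\varsigma_H\gamma_rS_{r-1},\\S_r&=(1-\rho-2\gamma_r)S_{r-1}+\gamma_r\varsigma/2+\epsilon\varsigma_H\gamma_rP_{r-1}.\end{aligned}$$

Thus (20) holds. By (19) and (21), $\|\bar\theta^t\|=P_t\ge c\gamma\varsigma_H\varsigma\tau_k$, which gives the second term. ∎

### B. Proof of Lemma 8

Take $f_i(\theta)=\epsilon\operatorname{Re}(\theta)\chi(4\theta)$ for all $i$, with exact gradients and $\theta_i^0=\omega_i$. For small $\epsilon$, A1–A4 hold with homogeneous data and $\mathsf D=R_o=1$.

The gradient vanishes for $\|\theta\|\ge1/2$, and $(1-\rho)^t\ge1/2$ for $t\le1/(2\rho)$. For these $t$ we therefore have $\theta_i^t=(1-\rho)^t\omega_i$, whatever the step size. Hence $\bar\theta^t=0$ and $\|\nabla f(\bar\theta^t)\|=\epsilon$. If $T\ge1/\rho$, at least $1/(2\rho)$ of these indices are below $T$. So $\mathbb E\|\nabla f(\bar\theta^{\mathsf T})\|^2\ge\epsilon^2/(2\rho T)$. ∎

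## Appendix E. Auxiliary Lemma

**Lemma 9.** *For the steps (4), let $p_{s,t}=\prod_{q=s+1}^t(1-\mu\gamma_q)$. Then $\gamma_sp_{s,t}\le\gamma_t$ for $s\le t$, and $\sum_{s=1}^t\gamma_s^{k+1}p_{s,t}\le2\gamma_t^k/\mu$ for $k\in\{1,2\}$.*

*Proof.* We have $(\gamma_q/\gamma_{q-1})^k\ge1-2/(a_1+q)\ge1-\mu\gamma_q/2$. Also $1-\mu\gamma_q\le(1-\mu\gamma_q/2)^2$. Therefore

$$\gamma_s^kp_{s,t}\le\gamma_t^k\prod_{q=s+1}^t(1-\mu\gamma_q/2).$$

This proves the first claim. The second follows because $\sum_s\frac{\mu\gamma_s}2\prod_{q=s+1}^t(1-\mu\gamma_q/2)$ telescopes to at most one. ∎

## References

[1] Q. Li and H.-T. Wai, "Tighter analysis for decentralized stochastic gradient method: Impact of data homogeneity," arXiv:2409.04092, 2024.

[2] S. S. Ram, A. Nedić, and V. V. Veeravalli, "Distributed stochastic subgradient projection algorithms for convex optimization," arXiv:0811.2595, 2008.

[3] X. Lian, C. Zhang, H. Zhang, C.-J. Hsieh, W. Zhang, and J. Liu, "Can decentralized algorithms outperform centralized algorithms? A case study for decentralized parallel stochastic gradient descent," *NeurIPS*, 2017.

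[4] S. Pu, A. Olshevsky, and I. C. Paschalidis, "A sharp estimate on the transient time of distributed stochastic gradient descent," arXiv:1906.02702, 2019.

[5] A. Koloskova, N. Loizou, S. Boreiri, M. Jaggi, and S. U. Stich, "A unified theory of decentralized SGD with changing topology and local updates," arXiv:2003.10422, 2020.

[6] T. Vogels, H. Hendrikx, and M. Jaggi, "Beyond spectral gap: The role of the topology in decentralized learning," arXiv:2206.03093, 2022.

[7] Y. Takezawa, A. Koloskova, and S. U. Stich, "Improved convergence analysis of topology dependence in decentralized SGD," *ICML*, 2026, arXiv:2606.09154.

[8] L. Versini, P. Mangold, and A. Dieuleveut, "Tight analysis of decentralized SGD: A Markov chain perspective," arXiv:2601.07021, 2026.

[9] M. Glasgow, H. Yuan, and T. Ma, "Sharp bounds for federated averaging (local SGD) and continuous perspective," arXiv:2111.03741, 2021.

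[10] K. K. Patel et al., "The limits and potentials of local SGD for distributed heterogeneous learning with intermittent communication," arXiv:2405.11667, 2024.

[11] K. K. Patel, R. Islamov, S. U. Stich, A. Lucchi, E. Gorbunov, and L. Wang, "What's in a smoothness constant? Tighter rates for local SGD with bounded second-order heterogeneity," arXiv:2607.14731, 2026.

[12] A. Spiridonoff, A. Olshevsky, and I. C. Paschalidis, "Communication-efficient SGD: From local SGD to one-shot averaging," arXiv:2106.04759, 2021.

[13] O. Shamir, N. Srebro, and T. Zhang, "Communication efficient distributed optimization using an approximate Newton-type method," *ICML*, 2014, arXiv:1312.7853.

[14] J. W. Lindeberg, "Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung," *Mathematische Zeitschrift*, vol. 15, 1922.

[15] P. Diaconis and L. Saloff-Coste, "Nash inequalities for finite Markov chains," *Journal of Theoretical Probability*, vol. 9, 1996.
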